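\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sob}{\mathrm{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\out}{\widehat{\Psi}_0^{\rm out}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathsf{d}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\begin{center}
{\Large\bf Asymptotic Velocities and Asymptotes of Bohmian\\[1mm] Trajectories of Finite Energy}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{small}
\begin{center}{\bf Abstract.}\end{center}
We prove that for every wave function of finite energy almost every Bohmian trajectory has an asymptotic velocity $v_\infty=\lim Q(t)/t$, distributed as quantum mechanics predicts. This holds in any dimension and for long range potentials. It requires no spatial decay of the wave function and no spectral assumption. For interacting many particle systems we obtain the same conclusion in the free channel. The main tool is a multiscale averaging estimate, by which the displacement caused by interference is quadratic in the interfering amplitudes. Under the hypotheses of R\"omer, D\"urr and Moser we also improve their bound $\dot Q-v_\infty=O(t^{-1/2})$ to $o(t^{-1})$ and show that $Q(t)-v_\infty t$ converges along scattering trajectories, which answers a question they left open.
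\end{small}

\section{Introduction}

Bohmian mechanics \cite{Bohm,DGZ} associates particle trajectories with a solution of the Schr\"odinger equation. In a scattering situation one expects them to end up in uniform motion. We show that finite energy alone guarantees an asymptotic velocity, and that for well localized states and rapidly decaying potentials each scattering trajectory converges to a fixed straight line.

In units with $\hbar=m=1$, the wave function $\Psi_t\in L^2(\R^n)$ and the configuration $Q(t)\in\R^n$ obey
\begin{equation}\label{eq.motion}
i\partial_t\Psi_t=H\Psi_t,\qquad \dot Q(t)=v^\Psi(Q(t),t),\qquad v^\Psi:=\Im\frac{\nabla\Psi_t}{\Psi_t},
\end{equation}
where $H=H_0+V$ and $H_0=-\frac12\Delta$. The configuration is random, with density $|\Psi_t|^2$ at time $t$.

Our starting point is the work of R\"omer, D\"urr and Moser \cite{RDM}. They assume that $n=3$, that $V=O(|q|^{-4-\eps})$, and that zero is neither an eigenvalue nor a resonance of $H$. For a class of smooth, decaying wave functions they prove that $v_\infty=\lim_{t\to\infty}Q(t)/t$ exists almost surely. They also find its distribution and show that $\dot Q-v_\infty=O(t^{-1/2})$ along scattering trajectories. We go beyond this in three ways.
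\begin{itemize}
\item Theorem \ref{thm.one} gives the existence and the law of $v_\infty$ for every $\Psi_0$ in the Sobolev space $\Sob^1(\R^n)$. The potential may decay like an arbitrarily small power.
\item Theorem \ref{thm.many} treats interacting particles. It gives the asymptotic velocities of the trajectories along which the system breaks up completely.
\item Theorem \ref{thm.line} shows, in the setting of \cite{RDM}, that $Q(t)=v_\infty t+q_\infty+o(1)$ with an explicit $q_\infty$, and that $\dot Q=v_\infty+o(t^{-1})$. The existence of such an asymptote is the problem raised in Remark 3 of \cite{RDM}.
\end{itemize}

Here is the heuristic picture behind the first two results. Put $p=-i\nabla$. Since $\frac{d}{dt}(Q/t)=(v^\Psi-Q/t)/t$, the expected length of the curve $Q(t)/t$, $t\ge1$, is at most $\int_1^\infty\|(p-q/t)\Psi_t\|\,dt/t$. For a general state this integral is infinite. Scattering theory only says that, locally in $q/t$, the \emph{square} of the norm is integrable against $dt/t$. That does not by itself prevent $Q(t)/t$ from drifting forever. But consider two plane waves, $1+ae^{i(\xi\cdot q-\xi^2t/2)}$ with $a$ small. The velocity field has size $a|\xi|$, whereas the mean drift is only $a^2\xi/(1+a^2)$, because the term linear in $a$ oscillates. Lemma \ref{lem.avg} shows that this gain of a square survives for an arbitrary superposition of waves of all wavelengths, nodes included. It is the main new ingredient of the paper.

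Two questions are not settled here. For many particles we do not prove convergence of $Q(t)/t$ along trajectories that contain a bound cluster. Nor do we improve the sublinear growth bound that \cite{RDM} obtains for bound trajectories.

Asymptotic velocities of sample paths were first studied in stochastic mechanics, by Shucker \cite{Shucker} for free motion, by Biler \cite{Biler} in one dimension and by Carlen \cite{Carlen} for potential scattering. The use of $L^2$ bounds as above goes back to Carlen. D\"urr, Kolb, Moser and R\"omer \cite{DKMR} extended the theorem of \cite{RDM} to entangled but noninteracting particles, again for a special class of states and with the rate $t^{-1/2}$. They name the interacting case as an open problem. Galvan \cite{Galvan} identified the law of $v_\infty$ in general, under the assumption that $v_\infty$ exists. Recent work on Bohmian asymptotics for the Dirac equation can be found in \cite{NPT,KT}. Among our tools, Lemma \ref{lem.graf} is a version of Graf's propagation estimate \cite{Graf}, proved with a convex function of Yafaev's type \cite{Yafaev}. The proof of Lemma \ref{lem.avg} combines the changes of variables of classical averaging theory \cite{BM} with ideas from Bony's paraproducts \cite{Bony} and Peetre's maximal function \cite{Peetre}.

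Section \ref{sec.frame} fixes the notion of trajectory and quotes what we need from scattering theory. The results are stated in Section \ref{sec.results} and proved in Section \ref{sec.proof}. The estimates that concern only the wave function are proved in the appendix.

\section{Mathematical Framework}\label{sec.frame}

\subsection{Equivariance}\label{sec.equiv}

Let $\Psi_0\in\Sob^1(\R^n)$ and $\|\Psi_0\|=1$. For the potentials of Definition \ref{def.V} below, $\Psi_t$ is continuous in $t$ with values in $\Sob^1$, and $\sup_t\|\Psi_t\|_{\Sob^1}\le C\|\Psi_0\|_{\Sob^1}$. We set $v^\Psi=0$ where $\Psi_t=0$. As $v^\Psi$ need not be continuous, we use the following notion.

\begin{defi}\label{def.ens}
A Bohmian ensemble for $\Psi$ is a probability measure $\PP$ on $C([0,\infty),\R^n)$ such that $Q(t)$ has the density $|\Psi_t|^2$ for every $t$, and such that almost every path is locally absolutely continuous with $\dot Q(t)=v^\Psi(Q(t),t)$ for almost every $t$.
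\end{defi}

Such an ensemble always exists. Indeed, $\rho=|\Psi_t|^2$ solves $\partial_t\rho+\operatorname{div}(\rho v^\Psi)=0$, and $\int\rho|v^\Psi|^2\le\|\nabla\Psi_t\|^2$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, a weakly continuous solution of the continuity equation with square integrable velocity on a bounded time interval is the family of marginals of a measure on integral curves. One concatenates the measures obtained on $[0,1],[1,2],\dots$ by conditioning on the endpoints.

Our results hold for \emph{every} Bohmian ensemble, so uniqueness plays no role. When the classical flow exists almost surely \cite{BDGPZ,TT}, as it does in \cite{RDM,DKMR}, the usual $|\Psi_0|^2$-distributed trajectories form a Bohmian ensemble.

\subsection{Potential Scattering Theory}

Let $\{X_a\}$ be a finite family of proper linear subspaces of $\R^n$, the collision planes, and let $\cS=\bigcup_aX_a$. We write $q^a$ for the orthogonal projection of $q$ onto $X_a^\perp$, and $\jap q=(1+q^2)^{1/2}$.

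\begin{defi}\label{def.V}
A potential $V(q)=\sum_aV_a(q^a)$ is admissible if the following holds for some $0<\mu<1$, some $R_0,C<\infty$ and all $a$.
\begin{enumerate}
\item $V_a$ is real, and $V_a(1-\Delta)^{-1}$ is compact on $L^2(X_a^\perp)$.
\item For $|x|>R_0$ we have $V_a=V_a^{\rm s}+V_a^{\rm l}$ with real summands, $V_a^{\rm l}\in C^1$, and
\[
|x||V_a^{\rm s}(x)|+|V_a^{\rm l}(x)|+|x||\nabla V_a^{\rm l}(x)|\le C|x|^{-\mu}.
\]
\end{enumerate}
It is short range if one can take all $V_a^{\rm l}=0$. It is a one body potential if $\cS=\{0\}$.
\end{defi}

This covers $N$ particles in $\R^3$ with Coulomb pair and external potentials. Different masses are absorbed by rescaling the coordinates. The operator $H$ is self-adjoint on $\Sob^2(\R^n)$. We write $\Psi_0^{\rm pp}$ for the projection of $\Psi_0$ onto the closed span of its eigenvectors.

We quote two facts, which are used only to identify limits. First, there is a vector $P^+$ of commuting self-adjoint operators, the quantum asymptotic velocity, such that
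\begin{equation}\label{eq.P+}
\lim_{t\to\infty}\int\varphi(q/t)|\Psi_t(q)|^2\,dq=\jap{\Psi_0,\varphi(P^+)\Psi_0}\qquad\text{for all }\varphi\in C_c(\R^n).
\end{equation}
For one body potentials, $1_{\{0\}}(P^+)\Psi_0=\Psi_0^{\rm pp}$. See \cite{Der} and \cite[Chapters 4 and 6]{DG}.

Second, for short range $V$ the wave operator $W_+=\text{s-}\lim_{t\to\infty}e^{iHt}e^{-iH_0t}$ exists. Put $\Psi_0^{\rm out}=W_+^*\Psi_0$, and let the hat denote the unitary Fourier transform. Asymptotic completeness \cite{SS,Graf,DG} gives
\begin{equation}\label{eq.AC}
\|1_A(P^+)\Psi_0\|^2=\int_A|\out(\xi)|^2\,d\xi\qquad\text{for all Borel sets }A\subset\R^n\setminus\cS.
\end{equation}

\section{Asymptotic Behavior of Finite Energy Trajectories}\label{sec.results}

Throughout, $\|\Psi_0\|=1$ and $\PP$ is any Bohmian ensemble for $\Psi$. We begin with a single particle.

\begin{thm}\label{thm.one}
Let $V$ be an admissible one body potential on $\R^n$, $n\ge1$, and let $\Psi_0\in\Sob^1(\R^n)$. Then
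\begin{enumerate}
\item[(i)] $v_\infty=\lim_{t\to\infty}Q(t)/t$ exists almost surely.
\item[(ii)] $\PP(v_\infty\in A)=\|1_A(P^+)\Psi_0\|^2$ for all Borel sets $A$. In particular $\PP(v_\infty=0)=\|\Psi_0^{\rm pp}\|^2$. If $V$ is short range, the law of $v_\infty$ is $|\out(\xi)|^2d\xi+\|\Psi_0^{\rm pp}\|^2\delta_0$.
\item[(iii)] Almost every trajectory with $v_\infty\ne0$ satisfies
\begin{equation}\label{eq.mean}
\lim_{T\to\infty}\frac1T\int_T^{2T}|\dot Q(t)-v_\infty|^2\,dt=0.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Eigenvalues and resonances at zero energy are allowed. So are infinitely many bound states, as for the hydrogen atom, and no decay is required of $\Psi_0^{\rm pp}$.
\end{rem}

For a general admissible potential we call a trajectory \emph{free} if $v_\infty$ exists and lies outside $\cS$.

\begin{thm}\label{thm.many}
Let $V$ be admissible and $\Psi_0\in\Sob^1(\R^n)$. Then
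\begin{enumerate}
\item[(i)] almost surely, either the trajectory is free or $Q(t)/t$ has no limit point in $\R^n\setminus\cS$ as $t\to\infty$.
\item[(ii)] $\PP(Q\text{ is free and }v_\infty\in A)=\|1_A(P^+)\Psi_0\|^2$ for all Borel sets $A\subset\R^n\setminus\cS$.
\item[(iii)] Almost every free trajectory satisfies \eqref{eq.mean}.
\end{enumerate}
\end{thm}

Thus almost all trajectories are free exactly when $1_\cS(P^+)\Psi_0=0$. As a consequence, the exit statistics theorem without collapse of \cite{DKMR} holds for interacting particles.

\begin{cor}\label{cor.exit}
Consider $N$ particles in $\R^3$ with an admissible short range potential, and let $\Psi_0\in\Sob^1\cap\operatorname{Ran}W_+$. Then $v_\infty=(v_1,\dots,v_N)$ exists almost surely and has the density $|\out|^2$. Let $T_l(R)$ be the first time at which $|Q_l|\ge R$. Then almost surely, for $l=1,\dots,N$,
\[
\lim_{R\to\infty}\frac{T_l(R)}{R}=\frac1{|v_l|},\qquad\lim_{R\to\infty}\frac{Q_l(T_l(R))}{R}=\frac{v_l}{|v_l|}.
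\]
\end{cor}

We now return to one particle in three dimensions and describe the trajectories up to an error that tends to zero.

\begin{thm}\label{thm.line}
Let $V\in L^2(\R^3)$ be real, with $V(q)=O(|q|^{-\beta})$ at infinity for some $\beta>4$. Let $\Psi_0\in\mathcal D(H^3)$, and let $\jap q^4\Psi_0$ and $\jap q^4H^3\Psi_0$ belong to $L^2$. Then $\out\in C^1(\R^3\setminus\{0\})$, and almost every trajectory with $v_\infty\neq0$ satisfies, as $t\to\infty$,
\begin{equation}\label{eq.line}
Q(t)=v_\infty t+q_\infty+o(1),\qquad\dot Q(t)=v_\infty+o(t^{-1}),\qquad
q_\infty:=-\Im\frac{\nabla\out(v_\infty)}{\out(v_\infty)}.
\end{equation}
\end{thm}

\begin{rem}
The hypotheses of Theorems 1 and 2 of \cite{RDM} imply those of Theorem \ref{thm.line}. For the scattering part this is contained in their definition of the class $\mathcal C$. The bound part is, under their assumptions, a finite sum of eigenfunctions with negative eigenvalues, and these decay exponentially.
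\end{rem}

\begin{rem}
Remark 3 of \cite{RDM} points out that $\dot Q-Q/t$ is generically of order $t^{-1}$, and regards this as an obstacle to the existence of an asymptote. Indeed, \eqref{eq.line} gives $\dot Q-Q/t=-q_\infty/t+o(t^{-1})$. However, $Q/t-v_\infty=q_\infty/t+o(t^{-1})$, and the two leading terms cancel in $\dot Q-v_\infty$.
\end{rem}

\section{Proof}\label{sec.proof}

\subsection{Three Preparatory Lemmata}

We use the pseudoconformal transformation. With $\tau=1/t$ put
\begin{equation}\label{eq.pc}
u(y,\tau)=t^{n/2}e^{it|y|^2/2}\,\overline{\Psi_t(ty)},\qquad Y(\tau)=\frac{Q(t)}t,\qquad U(y,\tau)=t^2V(ty).
\end{equation}
A direct computation, in which the prime denotes $d/d\tau$, shows that
\begin{equation}\label{eq.u}
i\partial_\tau u=-\tfrac12\Delta u+Uu,\qquad Y'=Q-t\dot Q=\Im\frac{\nabla u}{u}(Y,\tau),
\end{equation}
and that $Y(\tau)$ has the density $|u(\cdot,\tau)|^2$. We have to show that $Y$ converges as $\tau\downarrow0$. On a compact subset of $\R^n\setminus\cS$ and for small $\tau$, Definition \ref{def.V} gives
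\begin{equation}\label{eq.U}
U=U^{\rm s}+U^{\rm l},\qquad|U^{\rm s}|\le C\tau^{\mu-1},\qquad|U^{\rm l}|+|\nabla U^{\rm l}|\le C\tau^{\mu-2}.
\end{equation}
In the first two lemmata, which are proved in the appendix, $V$ is admissible and $\Psi_0\in\Sob^1$.

\begin{lem}\label{lem.graf}
For every compact $K\subset\R^n\setminus\cS$,
\[
\int_0^1\tau\|\nabla u(\tau)\|_{L^2(K)}^2\,d\tau=\int_1^\infty\big\|1_K(q/t)\,(p-q/t)\Psi_t\big\|^2\,\frac{dt}t<\infty.
\]
\end{lem}

Fix $\phi\in C_c^\infty(\R^n\setminus\{0\})$ with $0\le\phi\le1$ and $\phi=1$ on $\{\frac18\le|\xi|\le2\}$. Let $P_k$ be the Fourier multiplier $\phi(2^{-k}\xi)$ in the variable $y$. Put $J_j=[2^{-j-2},2^{1-j}]$.

\begin{lem}\label{lem.freq}
Let $\theta\in C_c^\infty(\R^n\setminus\cS)$ and $g=\theta u$. There is a square summable sequence $(c_k)$ such that, for all large $j$, all $k$ with $j-\mu j/4\le k\le j$ and all $\tau\in J_j$,
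\[
\|P_kg(\tau)\|^2\le C\big((1+j-k)\,c_k^2+2^{-\mu j}\big).
\]
\end{lem}

The third lemma is the averaging estimate. For an open set $B$, an interval $I$ and a continuous path $Y$, let
\[
\omega(B,I)=\sup\big\{|Y(\tau_2)-Y(\tau_1)|:\ [\tau_1,\tau_2]\subset I,\ Y([\tau_1,\tau_2])\subset B\big\}.
\]

\begin{lem}\label{lem.avg}
Let $f\in L^2(\R^n\times\R)$ have compact support, with $\nabla f\in L^2$ and $F:=(i\partial_\tau+\frac12\Delta)f\in L^2$. Let $B\subset\R^n$ be open, let $I$ be a compact interval, and let $Y:I\to\R^n$ be a random absolutely continuous path such that
\begin{enumerate}
\item[(a)] for almost every $\tau\in I$, the law of $Y(\tau)$, restricted to $B$, has the density $|f(\cdot,\tau)|^2$;
\item[(b)] almost surely, $Y'=\Im(\nabla f/f)(Y,\tau)$ for almost every $\tau\in I$ with $Y(\tau)\in B$.
\end{enumerate}
Let $0\le m\le j$ be integers and $w_k=2^{k+|k-j|/4}$. Then
\begin{equation}\label{eq.avg}
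\EE\,\omega(B,I)\le C\Big(2^{-m}+w_m\big(\|f\|+4^{-m}\|F\|\big)^2+\sum_{k>m}w_k\|P_kf\|^2\Big).
\end{equation}
The norms are those of $L^2(\R^n\times\R)$, and $C$ depends only on $n$.
\end{lem}

The point is that the frequency components of $f$ enter \eqref{eq.avg} through their squares.

\subsection{Proof of Lemma \ref{lem.avg}}

We may assume $f\neq0$. Denote the bracket in \eqref{eq.avg} by $\mathcal B$, and put $\eta_k=2^{-|k-j|/4}$. Then $w_k=2^k/\eta_k$, $\eta_k\le1$, $\sum_k\eta_k\le C$ and
\begin{equation}\label{eq.w}
2^{3/4}\le w_{k+1}/w_k\le2^{5/4}.
\end{equation}

\medskip\noindent\emph{Step 1: Decomposition.}
Let $(\xi,\nu)$ be the variables dual to $(y,\tau)$. Put $\varrho=(|\xi|^4+\nu^2)^{1/4}$ and $\sigma=\nu+|\xi|^2/2$, so that $\widehat F=-\sigma\widehat f$. Fix $\gamma\in C_c^\infty((-2,2))$ with $0\le\gamma\le1$ and $\gamma=1$ on $[-1,1]$. For $k>m$ define
\[
\widehat{b_k}=\gamma(2^{1-k}\varrho)\widehat f,\qquad f_k=b_{k+1}-b_k,\qquad h_k=f-b_k,
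\]
and put $f_m=b_{m+1}$. Then $b_k=\sum_{m\le l<k}f_l$ and $h_k=\sum_{l\ge k}f_l$.

For $k>m$, the support of $\widehat{f_k}$ lies in $\{2^{k-1}\le\varrho\le2^{k+1}\}$. On this set either $\phi(2^{-k}\xi)=1$ or $|\sigma|\ge c\,4^k$. Hence $\|f_k\|\le\|P_kf\|+C4^{-k}\|F\|$, and by \eqref{eq.w}
\begin{equation}\label{eq.fk}
\sum_{k\ge m}w_k\|f_k\|^2\le C\mathcal B.
\end{equation}
Since $\nu^2+\sigma^2$ is comparable to $\varrho^4$, the identity $1=(\nu^2+\sigma^2)/(\nu^2+\sigma^2)$ yields, for $k>m$,
\begin{equation}\label{eq.chi}
\nabla f_k=\partial_\tau\chi_k+e_k,\qquad\widehat{\chi_k}=\frac{\xi\,\nu}{\nu^2+\sigma^2}\,\widehat{f_k},\qquad\|e_k\|\le C2^{-k}\|F\|.
\end{equation}

\medskip\noindent\emph{Step 2: Envelopes.}
Let $\kappa=c\,(1+|y|^2+\tau^2)^{-n-1}$ have integral one, and let $\kappa_k(y,\tau)=2^{k(n+2)}\kappa(2^ky,4^k\tau)$. Define
\[
M_k^2=\kappa_k*|f_k|^2,\qquad N_k^2=\sum_{l=m}^k2^{-3(k-l)/2}M_l^2,\qquad D_k=N_k+|h_k|.
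\]
The function $\widehat f$ is real analytic, so $f_m\ne0$. Thus $N_k$ is smooth and strictly positive. We have $\|M_k\|=\|f_k\|$ and $\|h_k\|^2\le C\sum_{l\ge k}\|f_l\|^2$. Summing geometric series with the help of \eqref{eq.w} and using \eqref{eq.fk}, we get
\begin{equation}\label{eq.D}
\sum_{k>m}w_k\|D_k\|^2\le C\mathcal B.
\end{equation}

Let $\dd_k$ stand for any product of one or two of the operators $2^{-k}\partial_{y_i}$ and $4^{-k}\partial_\tau$. Each of $\dd_kf_k$, $2^k\chi_k$ and $2^k\dd_k\chi_k$ is the convolution of $f_k$ with a fixed Schwartz function, rescaled in the same way as $\kappa$. By Jensen's inequality each is therefore bounded pointwise by $CM_k$. Consequently $|\dd_kb_k|\le C\sum_{l<k}2^{l-k}M_l$. Using the Schwarz inequality, and the fact that the derivatives of $\kappa$ are bounded by multiples of $\kappa$, we obtain for $k>m$
\begin{equation}\label{eq.env}
|\dd_kb_k|\le CN_k,\qquad|\chi_k|+|\dd_k\chi_k|\le C2^{-k}N_k,\qquad|\dd_k(N_k^2)|\le CN_k^2.
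\end{equation}

\medskip\noindent\emph{Step 3: Correctors.}
For $k>m$ define
\[
\Lambda_k^2=|b_k|^2+\eta_k^{-2}N_k^2,\qquad\Gamma_k=\frac{\overline{b_k}}{\Lambda_k^2},\qquad
\alpha_k=\frac{N_k}{\Lambda_k},\qquad\zeta_k=\Im(\chi_k\Gamma_k).
\]
Here $\Gamma_k$ is a version of $1/b_k$ that stays smooth at the nodes, and $\zeta_k$ is a smooth vector field. By \eqref{eq.env},
\begin{equation}\label{eq.Gamma}
|\dd_k(\Lambda_k^2)|\le C\frac{\Lambda_kN_k}{\eta_k}\le C\Lambda_k^2,\qquad|\Gamma_k|\le\frac1{\Lambda_k},\qquad
|\dd_k\Gamma_k|\le C\frac{N_k}{\eta_k\Lambda_k^2}\le\frac C{\Lambda_k}.
\end{equation}
Together with \eqref{eq.env} and $|f|\le\Lambda_k+|h_k|$, this gives
\begin{equation}\label{eq.zeta}
|\zeta_k|+|\dd_k\zeta_k|\le C2^{-k}\alpha_k,\qquad|\nabla\log\alpha_k|\le C2^k,\qquad\alpha_k\le\eta_k,\qquad|f|\alpha_k\le D_k.
\end{equation}
We claim that, wherever $f\ne0$,
\begin{equation}\label{eq.quad}
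|f|^2\Big|\Im\frac{\partial_\tau\chi_k}f-\partial_\tau\zeta_k\Big|\le Cw_kD_k^2.
\end{equation}
Suppose first that $|f|>2\Lambda_k$. Then $|f|\le2|h_k|$, and the left side is at most $C2^k(|f|N_k+|f|^2\alpha_k)\le C2^kD_k^2$. Now suppose that $|f|\le2\Lambda_k$. The difference in \eqref{eq.quad} is the imaginary part of $(f^{-1}-\Gamma_k)\partial_\tau\chi_k-\chi_k\partial_\tau\Gamma_k$, and
\[
\big|f^{-1}-\Gamma_k\big|=\frac{|\eta_k^{-2}N_k^2-h_k\overline{b_k}|}{|f|\Lambda_k^2}\le\frac{D_k}{\eta_k|f|\Lambda_k}.
\]
By \eqref{eq.env} and \eqref{eq.Gamma}, the left side of \eqref{eq.quad} is at most
\[
C\,\frac{2^k}{\eta_k}\Big(N_kD_k\frac{|f|}{\Lambda_k}+N_k^2\frac{|f|^2}{\Lambda_k^2}\Big)\le Cw_kD_k^2.
\]
This proves the claim.

Fix $L>m$ and put $r=\Im(\nabla f/f)-\sum_{k=m+1}^L\partial_\tau\zeta_k$. By \eqref{eq.chi},
\[
\nabla f=\nabla f_m+\sum_{k=m+1}^L(\partial_\tau\chi_k+e_k)+\nabla h_{L+1}.
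\]
Since $\|\nabla f_m\|\le C2^m\|f\|$ and $\sum_{k>m}\|e_k\|\le C2^{-m}\|F\|$, we infer from \eqref{eq.quad} and \eqref{eq.D} that
\begin{equation}\label{eq.r}
\iint|f|^2|r|\,dy\,d\tau\le C\mathcal B+\|f\|\,\|\nabla h_{L+1}\|.
\end{equation}

\medskip\noindent\emph{Step 4: Removing the oscillations from the path.}
We subtract the correctors one at a time, beginning with the finest scale:
\[
Z_L=Y,\qquad Z_{k-1}=Z_k-\zeta_k(Z_k,\tau)\qquad(k=L,\dots,m+1).
\]
These paths are absolutely continuous, and $|Z_k-Y|\le C2^{-k}$ by \eqref{eq.zeta}. By the bound on $\nabla\log\alpha_k$, the values of $\alpha_k(\cdot,\tau)$ on the segment from $Y$ to $Z_k$ are at most $C\alpha_k(Y,\tau)$. For the rest of the proof, $\alpha_k$ is evaluated at $(Y,\tau)$. We obtain the sharper bound
\[
|Z_k-Y|\le C\sum_{l=k+1}^L2^{-l}\alpha_l.
\]
Let $\mathcal E_k=Z_k'-\sum_{l=m+1}^k\partial_\tau\zeta_l(Y,\tau)$. Then $\mathcal E_m=Z_m'$, and by (b) we have $\mathcal E_L=r(Y,\tau)$ at almost every time with $Y\in B$. The chain rule gives
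\[
\mathcal E_{k-1}=\mathcal E_k+\big[\partial_\tau\zeta_k(Y,\tau)-\partial_\tau\zeta_k(Z_k,\tau)\big]
-\nabla\zeta_k(Z_k,\tau)\Big(\mathcal E_k+\sum_{l=m+1}^k\partial_\tau\zeta_l(Y,\tau)\Big).
\]
By \eqref{eq.zeta} we have $|\partial_\tau\zeta_l(Y,\tau)|\le C2^l\alpha_l$, and on the segment $|\nabla\zeta_k|\le C\alpha_k\le C\eta_k$ and $|\nabla\partial_\tau\zeta_k|\le C4^k\alpha_k$. Therefore
\[
|\mathcal E_{k-1}|\le(1+C\eta_k)|\mathcal E_k|+C\sum_{l=k+1}^L4^k2^{-l}\alpha_k\alpha_l+C\sum_{l=m+1}^k2^l\alpha_k\alpha_l.
\]
In both sums, the term with index $l$ is at most $2^{-|k-l|/2}(2^{k/2}\alpha_k)(2^{l/2}\alpha_l)$. Moreover $\prod_k(1+C\eta_k)\le C$. Iterating, and applying Young's inequality for sequences, we find
\[
|Z_m'|\le C|r(Y,\tau)|+C\sum_{k=m+1}^L2^k\alpha_k^2\qquad\text{at almost every time with }Y\in B.
\]
Finally, $\omega(B,I)\le C2^{-m}+\int_I1_B(Y)|Z_m'|\,d\tau$. We take expectations and use (a), the last inequality in \eqref{eq.zeta}, \eqref{eq.D} and \eqref{eq.r}. The result is
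\[
\EE\,\omega(B,I)\le C\mathcal B+C\|f\|\,\|\nabla h_{L+1}\|,
\]
with $C$ independent of $L$. The last term tends to zero as $L\to\infty$, because $\nabla f\in L^2$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm.one}, Theorem \ref{thm.many} and Corollary \ref{cor.exit}}

\begin{proof}[Proof of Theorem \ref{thm.many}]
Let $B$ be an open ball whose closure does not meet $\cS$. Put $I_j=[2^{-j-1},2^{-j}]$ and $\omega_j=\omega(B,I_j)$, with $Y$ as in \eqref{eq.pc}. We first show that, for some $j_0$,
\begin{equation}\label{eq.sum}
\sum_{j\ge j_0}\EE\,\omega_j<\infty.
\end{equation}
Choose $\theta\in C_c^\infty(\R^n\setminus\cS)$ with $\theta=1$ on $B$, and $\vartheta\in C_c^\infty((\frac14,2))$ with $\vartheta=1$ on $[\frac12,1]$. For large $j$ we apply Lemma \ref{lem.avg} with
\[
g=\theta u,\qquad f=\vartheta(2^j\tau)\,g,\qquad I=I_j,\qquad m=j-\lfloor\mu j/4\rfloor.
\]
Conditions (a) and (b) hold because $f=u$ on $B\times I_j$. Clearly $\|f\|\le C2^{-j/2}$. By \eqref{eq.u},
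\[
F=i2^j\vartheta'(2^j\tau)\,g+\vartheta(2^j\tau)\big(\nabla\theta\cdot\nabla u+\tfrac12(\Delta\theta)u+Ug\big).
\]
Lemma \ref{lem.graf} and \eqref{eq.U} give $\|F\|\le C2^{j/2}+C2^{(3/2-\mu)j}$, and so $4^{-m}\|F\|\le C2^{-j/2}$. Hence the first two terms in \eqref{eq.avg} are bounded by
\[
C\big(2^{-m}+2^{-3(j-m)/4}\big)\le C2^{-3\mu j/16},
\]
which is summable in $j$. In the third term we use Lemma \ref{lem.freq} for $k\le j$, and $w_k\le2^{2k-j}$ for $k>j$:
\[
\sum_{k>m}w_k\|P_kf\|^2\le C\sum_{m<k\le j}2^{-3(j-k)/4}\big((1+j-k)c_k^2+2^{-\mu j}\big)+C\int_{J_j}\tau\|\nabla g(\tau)\|^2\,d\tau.
\]
This is summable in $j$, because $\sum c_k^2<\infty$ and by Lemma \ref{lem.graf}. Thus \eqref{eq.sum} holds.

Cover $\R^n\setminus\cS$ by countably many such balls. Almost surely, $\sum_{j\ge j_0}\omega_j<\infty$ for each of them. Consider such a path, and suppose that $Y(\tau)$ has a limit point $y_*\notin\cS$ as $\tau\downarrow0$. Let $B$ be one of the balls containing $y_*$, and let $2d=\operatorname{dist}(y_*,\partial B)$. Choose $j_1$ with $\sum_{j\ge j_1}\omega_j<d$, and then $\tau_*<2^{-j_1}$ with $|Y(\tau_*)-y_*|<d$. As $\tau$ decreases from $\tau_*$, we have $|Y(\tau)-Y(\tau_*)|\le\sum_{j\ge j_1}\omega_j$ for as long as the path remains in $B$. By continuity it never reaches $\partial B$. Its oscillation on $(0,2^{-i}]$ is then at most $\sum_{j\ge i}\omega_j$ for all large $i$, so $Y(\tau)\to y_*$. This proves (i).

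Let $\varphi\in C_c(\R^n\setminus\cS)$. By (i), almost surely $\varphi(Q(t)/t)$ tends to $\varphi(v_\infty)$ if $Q$ is free, and to zero otherwise. Dominated convergence, Definition \ref{def.ens} and \eqref{eq.P+} give (ii).

For (iii), note that $|\Psi_t|\,|v^\Psi-q/t|\le|(p-q/t)\Psi_t|$. By Lemma \ref{lem.graf}, almost surely
\[
\int_1^\infty1_B\big(Q(t)/t\big)\,\big|\dot Q(t)-Q(t)/t\big|^2\,\frac{dt}t<\infty
\]
for each ball $B$ of the cover. For a free trajectory, $Q(t)/t$ converges to $v_\infty$ and eventually stays in one of these balls. This implies \eqref{eq.mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.one}]
Now $\cS=\{0\}$. We have $\EE|Q(t)-Q(0)|\le\int_0^t\|\nabla\Psi_s\|\,ds\le Ct$. By Fatou's lemma, $\liminf|Q(t)|/t<\infty$ almost surely, so $Q(t)/t$ has a limit point in $\R^n$. By Theorem \ref{thm.many}(i), almost surely either the trajectory is free or $0$ is the only limit point. In the second case $Q(t)/t\to0$. Otherwise this continuous curve would meet some sphere $\{|y|=\eps\}$ at arbitrarily late times and have a limit point on it. This proves (i). Part (ii) follows by dominated convergence from \eqref{eq.P+} and \eqref{eq.AC}. Part (iii) is Theorem \ref{thm.many}(iii).
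\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.exit}]
Here $\|\Psi_0^{\rm out}\|=1$, and $\cS$ is a null set. By Theorem \ref{thm.many}(ii) and \eqref{eq.AC}, almost every trajectory is free and $v_\infty$ has the density $|\out|^2$. In particular all $v_l\ne0$ almost surely. Then $T_l(R)$ is finite and tends to infinity with $R$, and $|Q_l(T_l(R))|=R$ for large $R$. Both limits follow from $Q_l(t)/t\to v_l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.line}}

Under the stronger hypotheses of Theorem \ref{thm.line}, the velocity field in \eqref{eq.u} extends continuously to $\tau=0$, away from the origin and the nodes. This rests on the following lemma, which is proved in the appendix.

\begin{lem}\label{lem.C1}
Under the hypotheses of Theorem \ref{thm.line}, $u_0:=i^{3/2}\,\overline{\out}$ belongs to $C^1(\R^3\setminus\{0\})$. For every compact $K\subset\R^3\setminus\{0\}$ there is $\tau_0>0$ such that $u$ and $\nabla u$ are continuous on $K\times(0,\tau_0]$. As $\tau\downarrow0$ they converge to $u_0$ and $\nabla u_0$, uniformly on $K$.
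\end{lem}

\begin{proof}[Proof of Theorem \ref{thm.line}]
The potential is admissible and short range. By Theorem \ref{thm.one}, $Y(\tau)\to v_\infty$ almost surely, and $u_0(v_\infty)\ne0$ almost surely on the event $\{v_\infty\ne0\}$. For such a path, \eqref{eq.u} and Lemma \ref{lem.C1} show that $Y$ is continuously differentiable for small $\tau$, and that
\[
\lim_{\tau\downarrow0}Y'(\tau)=\Im\frac{\nabla u_0(v_\infty)}{u_0(v_\infty)}=q_\infty.
\]
Consequently
\[
Q(t)-v_\infty t=\frac{Y(\tau)-v_\infty}\tau\longrightarrow q_\infty,\qquad
t\big(\dot Q(t)-v_\infty\big)=\frac{Y(\tau)-v_\infty}\tau-Y'(\tau)\longrightarrow0.\qedhere
\]
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem.graf}]
The two integrals agree by \eqref{eq.pc}. To bound them, we construct a smooth convex function $G$ on $\R^n$ with the following properties, for some $c,\delta>0$.
\begin{enumerate}
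\item[(G1)] $G-y\cdot\nabla G$ is bounded, and so is each derivative of $G$ of order at least one.
\item[(G2)] $G''\ge c$ on $K$.
\item[(G3)] For each $a$, the component $(\nabla G(y))^a$ vanishes when $|y^a|\le\delta/2$.
\end{enumerate}
Let $E$ range over $\R^n$ and all intersections of the $X_a$. Write $y_E$ for the orthogonal projection of $y$ onto $E$, and $y^E=y-y_E$. For small $\eps>0$ put
\[
\eps_E=\eps^{1+\dim E},\qquad\delta=\eps^{(n+1)/2},\qquad G_0(y)=\max_E\,(1+\eps_E)\jap{y_E}.
\]
If $E$ attains the maximum at $y$, then $(1+\eps_E)\jap{y_E}\ge\jap y$, and so $|y^E|^2\le2\eps_E\jap y^2$. Thus, for small $\eps$, only $E=\R^n$ attains it on a neighborhood of $K$.

Suppose that $|y^a|\le\delta$ and that a maximizing $E$ is not contained in $X_a$. Then $E'=E\cap X_a$ satisfies $\eps_{E'}\ge\eps_E/\eps$ and
\[
|y^{E'}|^2\le C\big(|y^E|^2+|y^a|^2\big)\le C\eps_E\jap y^2,
\]
with $C$ depending only on the subspaces. For small $\eps$ this gives
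\[
(1+\eps_{E'})\jap{y_{E'}}\ge(1+\eps_{E'})(1-C\eps_E)\jap y>(1+\eps_E)\jap y,
\]
which contradicts maximality. Hence $G_0$ does not depend on $y^a$ in the region $\{|y^a|\le\delta\}$.

The function $G_0$ is convex and Lipschitz. At almost every $y$ we have $G_0-y\cdot\nabla G_0=(1+\eps_E)/\jap{y_E}\le2$, where $E$ is maximizing. The convolution $G$ of $G_0$ with a nonnegative mollifier of sufficiently small support therefore satisfies (G1)--(G3).

By density and Fatou's lemma, it suffices to bound the integral in the lemma by $C\|\Psi_0\|_{\Sob^1}^2$ for $\Psi_0\in C_c^\infty$. Then $\Psi_t\in\Sob^2$ and $|q|\Psi_t\in L^2$. With $G$ and its derivatives evaluated at $q/t$, put
\[
\Pi=p-q/t,\qquad A(t)=G+\tfrac12\big(\nabla G\cdot\Pi+\Pi\cdot\nabla G\big).
\]
By (G1), $|\jap{\Psi_t,A(t)\Psi_t}|\le C\|\Psi_0\|_{\Sob^1}^2$. The usual commutator computation gives
\[
\frac d{dt}\jap{\Psi_t,A(t)\Psi_t}=\frac1t\jap{\Pi\Psi_t,G''\Pi\Psi_t}-\frac1{4t^3}\jap{\Psi_t,(\Delta^2G)\Psi_t}
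+\sum_a\int V_a(q^a)\operatorname{div}\big(\nabla G\,|\Psi_t|^2\big)\,dq.
\]
In the term with index $a$, the part of the divergence taken along $X_a$ integrates to zero. By (G3), the remaining part is supported in $\{|q^a|\ge\delta t/2\}$, where $V_a=V_a^{\rm s}+V_a^{\rm l}$ for large $t$. We estimate the contribution of $V_a^{\rm s}$ directly, and that of $V_a^{\rm l}$ after an integration by parts. Both are at most $Ct^{-1-\mu}\|\Psi_0\|_{\Sob^1}^2$. Integration over $t$, convexity and (G2) now give the bound for large times. Bounded time intervals are covered by the $\Sob^1$ bound on $\Psi_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.freq}]
Choose a real $\tilde\theta\in C_c^\infty(\R^n\setminus\cS)$ with $\tilde\theta=1$ on the support of $\theta$. Let $\tau_0\le1$ be so small that \eqref{eq.U} holds on the support of $\tilde\theta$ for $\tau\le\tau_0$, and put $\tilde U=\tilde\theta U^{\rm l}$. Then
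\[
\big(i\partial_\tau+\tfrac12\Delta-\tilde U\big)g=\nabla\theta\cdot\nabla u+\tfrac12(\Delta\theta)u+U^{\rm s}g.
\]
Since $\tilde U$ is real and $\|[P_k,\tilde U]\|\le C2^{-k}\|\nabla\tilde U\|_\infty$, the $L^2$ energy estimate for $P_kg$ gives, for $0<\tau\le\tau'\le\tau_0$,
\begin{equation}\label{eq.energy}
\|P_kg(\tau)\|\le\|P_kg(\tau')\|+\int_\tau^{\tau'}\Big(\|P_k(\nabla\theta\cdot\nabla u(s))\|+C2^{-k}s^{\mu-2}+Cs^{\mu-1}\Big)\,ds.
\end{equation}
Define
\[
c_k^2=\int_0^{\tau_0}s\,\Big(\|P_k\nabla g(s)\|^2+\|P_k(\nabla\theta\cdot\nabla u(s))\|^2\Big)\,ds.
\]
Then $\sum_kc_k^2<\infty$ by Plancherel's theorem and Lemma \ref{lem.graf}.

Let $j$, $k$ and $\tau$ be as in the lemma. As $\|P_kg\|\le C2^{-k}\|P_k\nabla g\|$, there is $\tau'\in[2^{1-k},2^{2-k}]$ with $\|P_kg(\tau')\|\le Cc_k$. By the Schwarz inequality, the first term of the integrand in \eqref{eq.energy} contributes at most
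\[
c_k\big(\log(\tau'/\tau)\big)^{1/2}\le C(1+j-k)^{1/2}c_k.
\]
The other two terms contribute at most $C(2^{j-k-\mu j}+2^{-\mu k})\le C2^{-\mu j/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.C1}]
We may assume $\beta=4+2\eps$ with $0<\eps\le\frac12$. Let $\mathcal L_l$ be the space with norm $\|\jap q^{l+1/2+\eps}\,\cdot\,\|$, for $l=0,\dots,3$. Then $H^3\Psi_0\in\mathcal L_3$. Choose $\delta>0$ with $K\subset\{|y|\ge5\delta\}$. Choose $\varphi\in C_c^\infty(\R)$ equal to $1$ on $[\inf\sigma(H),\delta^2]$ and to $0$ on $[2\delta^2,\infty)$.

\medskip\noindent\emph{Step 1: The resolvent.}
Let $\lambda\ge\delta^2$, and write $R_0^\pm(\lambda)=(H_0-\lambda\mp i0)^{-1}$ and $T^\pm=VR_0^\pm$. We use the estimate of Agmon and Jensen--Kato \cite{Agmon,JK}: for $s>l+\frac12$, the operator $\jap q^{-s}R_0^\pm(\lambda)\jap q^{-s}$ is of class $C^l$ in $\lambda$, and its $l$th derivative has norm $O(\lambda^{-(l+1)/2})$.

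Write $V=V_1+V_2$, where $|V_1|\le C\jap q^{-\beta}$ and $V_2$ is supported in a fixed ball. The norm $\|V_2\|$ can be made arbitrarily small. The quoted estimate applies to $V_1R_0^\pm$. For $V_2$ we use the kernel $e^{\pm i\sqrt{2\lambda}|q-z|}/(2\pi|q-z|)$ of $R_0^\pm$. Its $l$th derivative in $\lambda$ is bounded by $C(|q-z|^{-1}+|q-z|^{l-1})$. So $V_2\partial_\lambda^lR_0^\pm$ is Hilbert--Schmidt from $\mathcal L_l$ to $L^2$, continuously in $\lambda$, with norm at most $C\|V_2\|$. It follows that $T^\pm$ is of class $C^l$ from $\mathcal L_l$ to $\mathcal L_{3-l}$, with bounded derivatives up to that order. It also follows that its norm on $\mathcal L_0$ tends to zero as $\lambda\to\infty$.

Since $V\in L^{3/2}$, the operator $H$ has no positive eigenvalues \cite{IJ}. By the limiting absorption principle \cite{Agmon}, its positive spectrum is absolutely continuous, and $1+T^\pm(\lambda)$ is invertible on $\mathcal L_0$ with inverse $A^\pm(\lambda)=1-V(H-\lambda\mp i0)^{-1}$. This inverse is continuous and uniformly bounded on $\mathcal L_0$ for $\lambda\ge\delta^2$. By $A^\pm=1-T^\pm A^\pm$, the same holds on each $\mathcal L_l$.

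Dropping the signs, the resolvent identity gives $A'=-AT'A$. By induction, $\partial_\lambda^lA$ is a finite sum of products $AT^{(l_1)}A\cdots T^{(l_r)}A$ with $l_1+\dots+l_r=l$. Each factor $T^{(l_i)}$ lowers the index of the space by at most $l_i$. Hence
\begin{equation}\label{eq.A}
\partial_\lambda^lA^\pm(\lambda)H^3\Psi_0\ \text{ is continuous and bounded in }\mathcal L_{3-l}\text{ for }\lambda\ge\delta^2,\quad l=0,\dots,3.
\end{equation}

\medskip\noindent\emph{Step 2: Energies away from zero.}
Let $\Phi_t=(1-\varphi(H))\Psi_t$ and $\Phi^{\rm out}=W_+^*\Phi_0=(1-\varphi(H_0))\Psi_0^{\rm out}$. For $m=0,1,2$, Stone's formula gives
\[
VH^m\Phi_t=\frac1{2\pi i}\int_0^\infty e^{-i\lambda t}\,\frac{1-\varphi(\lambda)}{\lambda^{3-m}}\,\big(A^-(\lambda)-A^+(\lambda)\big)H^3\Psi_0\,d\lambda.
\]
By \eqref{eq.A} and Plancherel's theorem, $\int\jap t^6\|VH^m\Phi_t\|^2dt<\infty$. Cook's estimate and the Schwarz inequality then yield
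\begin{equation}\label{eq.cook}
\big\|H^m\Phi_t-e^{-iH_0t}H_0^m\Phi^{\rm out}\big\|\le\int_t^\infty\|VH^m\Phi_s\|\,ds=o(t^{-5/2}).
\end{equation}

Next we show that $\widehat{\Phi}^{\rm out}\in\Sob^3(\R^3)$. The stationary representation of the wave operator \cite{Agmon} reads
\[
\widehat\Phi^{\rm out}(\xi)=\frac{1-\varphi(\lambda)}{\lambda^3}\,\mathcal F\big[A^+(\lambda)H^3\Psi_0\big](\xi),\qquad\lambda=|\xi|^2/2,
\]
where the Fourier transform $\mathcal F$ is restricted to the sphere in the trace sense. Every derivative of order at most three is a finite sum of terms
\[
O(|\xi|^{-3})\,\mathcal F\big[q^\gamma\,\partial_\lambda^lA^+(\lambda)H^3\Psi_0\big](\xi),\qquad|\gamma|+l\le3,
\]
supported in $\{|\xi|\ge\delta\}$. To justify this, insert a cutoff in $q$ and remove it after differentiating. By \eqref{eq.A}, the functions in brackets are bounded in $\mathcal L_0$. The trace inequality $\int_{|\xi|=r}|\widehat h|^2\,dS\le C\|h\|_{\mathcal L_0}^2$ holds uniformly in $r$. So all these terms are square integrable, as required.

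\medskip\noindent\emph{Step 3: Low energies.}
Let $\varphi_m(\lambda)=\lambda^m\varphi(\lambda)$ for $m=0,1,2$, and let $\Omega_t=\{|q|\ge4\delta t\}$. For nonreal $z$ in a bounded set, the operators $\jap q^4(H_0-z)^{-1}\jap q^{-4}$ and $\jap q^4V(H-z)^{-1}$ have norms bounded by a power of $1/|\Im z|$. By the Helffer--Sj\"ostrand formula, $\jap q^4(\varphi_m(H)-\varphi_m(H_0))$ is therefore bounded.

On the support of $\varphi_m(H_0)$ the speed is at most $2\delta$. By nonstationary phase, for $0\le s\le t$ the kernel of $\varphi_m(H_0)e^{-iH_0s}$ is $O(|q-z|^{-M})$ for every $M$ in the region $|q-z|\ge3\delta t$. Splitting the input at $|z|=\delta t$, we get
\[
\big\|1_{\Omega_t}\varphi_m(H_0)e^{-iH_0s}\jap q^{-4}\big\|\le Ct^{-4}\qquad(0\le s\le t,\ t\ge1).
\]
We apply this to $\Psi_t=e^{-iH_0t}\Psi_0-i\int_0^te^{-iH_0(t-s)}V\Psi_s\,ds$. Since $\jap q^4\Psi_0\in L^2$ and $\sup_s\|\jap q^4V\Psi_s\|<\infty$, we conclude that
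\begin{equation}\label{eq.low}
\|1_{\Omega_t}\varphi_m(H)\Psi_t\|=O(t^{-3}).
\end{equation}

\medskip\noindent\emph{Step 4: Pointwise bounds.}
Put $r_m=H^m\Psi_t-e^{-iH_0t}H_0^m\Phi^{\rm out}$. By \eqref{eq.cook} and \eqref{eq.low}, $\|r_m\|_{L^2(\Omega_t)}=o(t^{-5/2})$ for $m=0,1,2$. Moreover,
\[
H_0r_1=r_2-VH\Psi_t,\qquad H_0r_0=r_1-V\Psi_t.
\]
On $\Omega_t$ we have $V=O(t^{-4})$. The function $H\Psi_t$ is bounded in $L^2$, and $\Psi_t$ is bounded in $\Sob^2\subset L^\infty$. We use interior elliptic estimates on unit balls. The first equation gives $r_1=o(t^{-5/2})$ uniformly on $\{|q|\ge4\delta t+1\}$. The second then gives
\[
|r_0|+|\nabla r_0|=o(t^{-5/2})\qquad\text{uniformly on }\{|q|\ge5\delta t\}.
\]
The same estimates, applied to $\Psi_t$ itself, show that $\Psi_t$ and $\nabla\Psi_t$ are jointly continuous outside a fixed ball, because $t\mapsto\Psi_t$ is continuous in $\mathcal D(H^2)$.

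The transformation \eqref{eq.pc} multiplies the $C^1$ norm on $tK$ by at most $Ct^{5/2}$. So the transform of $r_0$ tends to zero on $K$, uniformly and together with its gradient. By the explicit formula for the free propagator, the transform of $e^{-iH_0t}\Phi^{\rm out}$ is $e^{-iH_0\tau}\tilde u_0$, where $\tilde u_0=i^{3/2}\,\overline{\widehat\Phi^{\rm out}}$. By Step 2 it converges to $\tilde u_0$ in $\Sob^3(\R^3)\subset C^1(\R^3)$. Finally, $\tilde u_0=u_0$ on $\{|y|\ge2\delta\}$, and $\delta$ can be taken arbitrarily small.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Agmon} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{BDGPZ} K. Berndl, D. D\"urr, S. Goldstein, G. Peruzzi, N. Zangh\`\i, On the global existence of Bohmian mechanics, Commun. Math. Phys. 173 (1995), 647--673.
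\bibitem{Biler} P. Biler, Stochastic interpretation of potential scattering in quantum mechanics, Lett. Math. Phys. 8 (1984), 1--6.
\bibitem{BM} N. N. Bogoliubov, Y. A. Mitropolsky, \emph{Asymptotic Methods in the Theory of Non-Linear Oscillations}, Gordon and Breach, 1961.
\bibitem{Bohm} D. Bohm, A suggested interpretation of the quantum theory in terms of ``hidden'' variables I, II, Phys. Rev. 85 (1952), 166--193.
\bibitem{Bony} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.
\bibitem{Carlen} E. A. Carlen, Potential scattering in stochastic mechanics, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 42 (1985), 407--428.
\bibitem{Der} J. Derezi\'nski, Asymptotic completeness of long-range $N$-body quantum systems, Ann. of Math. 138 (1993), 427--476.
\bibitem{DG} J. Derezi\'nski, C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.
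\bibitem{DGZ} D. D\"urr, S. Goldstein, N. Zangh\`\i, Quantum equilibrium and the origin of absolute uncertainty, J. Stat. Phys. 67 (1992), 843--907.
\bibitem{DKMR} D. D\"urr, M. Kolb, T. Moser, S. R\"omer, On the quantum mechanical scattering statistics of many particles, Lett. Math. Phys. 93 (2010); arXiv:1002.0984.
\bibitem{Galvan} B. Galvan, Asymptotic velocities in quantum and Bohmian mechanics, arXiv:1707.06201.
\bibitem{Graf} G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, Commun. Math. Phys. 132 (1990), 73--101.
\bibitem{IJ} A. D. Ionescu, D. Jerison, On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials, Geom. Funct. Anal. 13 (2003), 1029--1081.
\bibitem{JK} A. Jensen, T. Kato, Spectral properties of Schr\"odinger operators and time-decay of the wave functions, Duke Math. J. 46 (1979), 583--611.
\bibitem{KT} R. Kaimal, R. Tumulka, Scattering cross section formula derived from macroscopic model of detectors, arXiv:2601.01625.
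\bibitem{NPT} K. Narayanan, A. Perryman, A. S. Tahvildar-Zadeh, Asymptotic momentum of Dirac particles in one space dimension, arXiv:2512.21423.
\bibitem{Peetre} J. Peetre, On spaces of Triebel--Lizorkin type, Ark. Mat. 13 (1975), 123--130.
\bibitem{RDM} S. R\"omer, D. D\"urr, T. Moser, Asymptotic behavior of Bohmian trajectories in scattering situations, J. Phys. A 38 (2005), 8421--8443; arXiv:math-ph/0505074.
\bibitem{Shucker} D. S. Shucker, Stochastic mechanics of systems with zero potential, J. Funct. Anal. 38 (1980), 146--155.
\bibitem{SS} I. M. Sigal, A. Soffer, The $N$-particle scattering problem: asymptotic completeness for short-range systems, Ann. of Math. 126 (1987), 35--108.
\bibitem{TT} S. Teufel, R. Tumulka, Simple proof for global existence of Bohmian trajectories, Commun. Math. Phys. 258 (2005), 349--365.
\bibitem{Yafaev} D. Yafaev, Radiation conditions and scattering theory for $N$-particle Hamiltonians, Commun. Math. Phys. 154 (1993), 523--554.
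\end{thebibliography}
\end{document}
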